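\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{Which elastic corners scatter?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the opening angles for which a corner or edge of a penetrable elastic obstacle with a density jump scatters every incident wave. All angles have this property precisely when the Poisson ratio of the background is at most $0.3545\ldots$. Above this value there are infinitely many exceptional angles, and each occurs in a bounded nonscattering obstacle. In the plane we also treat arbitrary Lipschitz obstacles. A nonscattering one has a unique tangent cone, and it is $C^1$ apart from exceptional corners when the assumptions on the coefficients hold along the boundary. No condition is placed on the incident wave.
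\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and preliminaries}

This paper asks when a boundary singularity forces an elastic obstacle to scatter. For acoustic waves, corners and edges with a jump in the refractive index scatter every incident wave \cite{BPS,EH}. Free boundary methods give regularity of nonscattering Lipschitz boundaries where the incident wave does not vanish \cite{CV,SS21}. Salo and Shahgholian \cite{SS25} allowed it to vanish, for edges and for convex or piecewise $C^1$ planar domains, and left the Lipschitz case open; see \cite{KSS25} for anisotropic media. Invisible corners are known when the leading coefficients jump \cite{CHLX}, and exceptional configurations appear for corners carrying several densities \cite{RX}.

Elastic corners were studied in \cite{BL,BDLM}. The closest work is that of Kow, Salo and Shahgholian \cite[Theorems 1.2 and 1.4]{KSS26}. They show that piecewise $C^1$ corners and edges at $x_0$ scatter all waves with $u^{\rm inc}(x_0)\ne0$ or $\nabla u^{\rm inc}(x_0)\neq0$. They expect their key lemma to hold for higher orders of vanishing, and they ask about planar Lipschitz domains \cite[Remarks 2.15 and 1.3]{KSS26}. We show that the restriction on the incident wave cannot always be removed, find exactly when it can, and treat Lipschitz domains.

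Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with connected exterior. Let $\rho\in L^\infty(\R^d)$ be positive, and let $\cC$ be a real bounded tensor field with the symmetries of elasticity. Outside $D$ we require $\rho=1$ and $\cC=\cC_0$, the isotropic tensor with Lam\'e constants $\mu>0$ and $\lambda>-2\mu$. Put
\[
L=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot\,,\qquad
\tau=\frac{\lambda+2\mu}{\mu},\qquad k_1=\frac{\tau-1}{\tau+1},\qquad k_2=\frac{\tau^2-1}{\tau^2+1}.
\]
Fix $\kappa>0$. An \emph{incident wave} is a solution $u^{\rm inc}\not\equiv0$ of $(L+\kappa^2)u^{\rm inc}=0$ in $\R^d$. The medium is \emph{nonscattering} for $u^{\rm inc}$ if there is $u^{\rm sc}\in H^1(\R^d)^d$, vanishing outside $D$, such that $u^{\rm to}=u^{\rm inc}+u^{\rm sc}$ solves
\[
\nabla\cdot(\cC:\nabla u^{\rm to})+\kappa^2\rho\, u^{\rm to}=0\quad\text{in }\R^d.
\]
Write $h=\kappa^2(\rho-1)$. Our basic assumption at $x_0\in\p D$ is that, for some $h_0\ne0$ and $0<\alpha\le1$,
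\begin{equation}\label{H}
|h(x)-h_0|\le C|x-x_0|^\alpha,\qquad |\cC(x)-\cC_0|\le C|x-x_0|^{2+\alpha}\qquad\text{for $x\in D$ near $x_0$}.
\end{equation}
This is weaker than the assumption of \cite{KSS26}, since no derivative of $\cC$ is involved. Throughout, $m$ is the order of vanishing of $u^{\rm inc}$ at $x_0$.

\subsection{Corners and edges}

For $\theta\in(0,2\pi)\setminus\{\pi\}$ let $W_\theta=\{z\in\C:|\arg z|<\theta/2\}\times\R^{d-2}$, and set
\[
U_N(\theta)=\frac{\sin N\theta}{N\sin\theta},\qquad V_N(\theta)=U_N(\theta)\cos\theta-\cos N\theta .
\]
The \emph{exceptional angles} are the elements of $\cE=\bigcup_n\cE_n$, where $\cE_0=\cE_1=\emptyset$ and
\[
\cE_{N-1}=\{\theta\in(0,2\pi)\setminus\{\pi\}:\ 1-U_N(\theta)^2=|k_2V_N(\theta)|\},\qquad N\ge3 .
\]
Each $\cE_{N-1}$ is finite, because the trigonometric polynomial $(1-U_N^2)^2-k_2^2V_N^2$ does not vanish at $\pi/N$.

\begin{theorem}\label{T1}
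Assume \eqref{H}, and suppose that $(D-x_0)/r_j$ converges in $L^1_{\rm loc}$ to a rotation of $W_\theta$ for some $r_j\to0$. If the medium is nonscattering for $u^{\rm inc}$, then $\theta\in\cE_0\cup\dots\cup\cE_m$, and $\theta\in\cE_m$ if $d=2$. In particular, if $\theta\notin\cE$, every incident wave is scattered.
\end{theorem}

The geometric assumption covers the corners and edges of \cite{KSS26}, and the cases $m=0,1$ are the results quoted above. No exceptional angle can be dropped:

\begin{theorem}\label{T2}
Let $d\ge2$, $\kappa>0$ and $\theta\in\cE$. There is a medium $(D,\cC,\rho)$ that is nonscattering for some incident wave, and such that near the origin $D=W_\theta$, $\cC=\cC_0$ and $\rho|_D$ is a constant larger than $1$. Moreover $\rho\in C^\infty(\ol D)$, the tensor $\cC$ is as close to $\cC_0$ in $L^\infty$ as we please, and $\cC\in C^{1,1}(\R^d)$. If $d=2$, then $D$ is a circular sector and $\cC\in C^\infty(\R^2)$.
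\end{theorem}

To say when exceptional angles exist, define
\[
\Lambda=\max_{0<x<\pi}\frac{x(\sin x-x\cos x)}{x^2-\sin^2x}\approx1.10696,\qquad
\tau_*=\Big(\frac{\Lambda+1}{\Lambda-1}\Big)^{1/2}\approx4.438 .
\]

\begin{theorem}\label{T3}
The set $\cE$ is empty if $\tau_*^{-1}\le\tau\le\tau_*$, and infinite otherwise.
\end{theorem}

When $\lambda+\mu>0$, the first case means that the Poisson ratio $\lambda/(2\lambda+2\mu)$ is at most $(\tau_*-2)/(2\tau_*-2)=0.3545\ldots$.

\begin{remark}
The simplest exceptional corner has $\theta=\pi/4$ and $\tau=3+2\sqrt2$. For $v=(x_2^2-cx_1^2)^2e_1$ one finds $L^2v=8\mu^2(3\tau^2c^2-(\tau^2+1)c+3)e_1$, which vanishes for $c=\tan^2(\pi/8)=1/\tau$. Thus $H=Lv$ solves $LH=0$, while $v$ has zero Cauchy data on $\p W_{\pi/4}$. The lemma anticipated in \cite[Remark 2.15]{KSS26} concerns right-hand sides with $\Delta H=0$ instead. Our computation covers that case with $k_1$ in place of $k_2$, and shows that the lemma fails when $|k_1|\Lambda>1$.
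\end{remark}

\subsection{Lipschitz obstacles in the plane}

\begin{theorem}\label{T4}
Let $d=2$, assume \eqref{H}, and let the medium be nonscattering for $u^{\rm inc}$.
\begin{enumerate}
\item[(a)] As $r\to0$, the sets $(D-x_0)/r$ converge to a half-plane or to a sector with opening in $\cE_m$.
\item[(b)] Suppose also that $\lambda+\mu\ne0$ and that, near $x_0$,
\begin{equation}\label{HU}
h\in C^\alpha(\ol D),\qquad|\cC(x)-\cC_0|\le C\dist(x,\p D)^{2+\alpha}.
\end{equation}
Then near $x_0$ the boundary consists of two arcs that are $C^1$ up to their common endpoint $x_0$.
\end{enumerate}
\end{theorem}

Theorems \ref{T2}, \ref{T3} and \ref{T4} combine as follows.

\begin{corollary}
Let $d=2$ and $\lambda+\mu\neq0$. The following are equivalent.
\begin{enumerate}
\item Every Lipschitz obstacle that satisfies \eqref{H} and \eqref{HU}, and whose boundary is not $C^1$ near $x_0$, scatters every incident wave.
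\item $\tau_*^{-1}\le\tau\le\tau_*$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $\lambda+\mu=0$, then $L=\mu\Delta$ and $\cE=\emptyset$. The proof of (a) is local, so it also gives uniqueness of blowups for $\Delta w=H\chi_D$, $w=0$ outside $D$, where $D\subset\R^2$ is Lipschitz and $H\neq0$ is a homogeneous harmonic polynomial. This answers the first question of \cite[Section 1.4]{SS25}.
\end{remark}

\begin{remark}
The examples in Theorem \ref{T2} are slightly anisotropic away from the corner, and we do not know whether $\cC\equiv\cC_0$ can be achieved. We do not classify general Lipschitz singularities for $d\ge3$, nor treat the case $\cC(x_0)\ne\cC_0$.
\end{remark}

\section{Proof of the main results for corners and edges}

We shall use two standard facts. If $Lv\in L^\infty_{\rm loc}$, then $v\in C^{1,\beta}_{\rm loc}$ for all $\beta<1$. Solutions of $Lv=0$ are analytic, so a solution with zero Cauchy data on a piece of a hyperplane vanishes; we call this unique continuation.

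\subsection{Blowup limits}

Let the medium be nonscattering and take $x_0=0$. Write $u=u^{\rm inc}$, $w=u^{\rm sc}$ and $M=\cC-\cC_0$. Taking real or imaginary parts, we may assume that $u$ and $w$ are real, without changing $m$. Then
\begin{equation}\label{eq}
Lw=-hu-\kappa^2\rho w-\nabla\cdot(M:\nabla(u+w)),\qquad w=0\text{ outside }D.
\end{equation}
For $y\in\p D$ let $\|w\|_r$ be the root mean square of $w$ over $B_r(y)$, and let $n(r)=\sup_{B_r(y)}(|u|+r|\nabla u|)$. The next lemma is an $L^2$ version of the compactness argument in \cite[Section 2]{SS25}.

\begin{lemma}\label{growth}
Given $K$ and $C_1$, there are $r_0,C>0$ such that, whenever $y\in\p D$, $r\le r_0$ and $|M|\le C_1r^2$ in $B_r(y)$,
\[
r\|\nabla w\|_{3r/4}\le C\|w\|_r+Cr^2n(r),\qquad \|w\|_{r/2}\le2^{-K}\|w\|_r+Cr^2n(r).
\]
\end{lemma}

\begin{proof}
The first bound is Caccioppoli's inequality for \eqref{eq}; the term $M:\nabla w$ is absorbed because $M$ is small. Suppose that the second fails with $C=j$ at points $y_j$ and radii $r_j\to0$. The functions $w(y_j+r_j\cdot)/\|w\|_{r_j/2}$ are then bounded in $H^1(B_{3/4})$. A subsequential limit is nonzero, solves $Lv=0$, and vanishes in an open cone. This contradicts analyticity.
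\end{proof}

At $y=0$ we have $n(r)\le Cr^m$, and iteration with $K=m+3$ gives $\|w\|_r\le Cr^{m+2}$. Let $H$ be $-h_0$ times the leading Taylor polynomial of $u$. It is homogeneous of degree $m$, and $LH=0$. By \eqref{H} and \eqref{eq}, the functions $w_r=r^{-m-2}w(r\,\cdot)$ satisfy, for every $R$ and small $r$,
\begin{equation}\label{blow}
\|w_r\|_{H^1(B_R)}\le C_R,\qquad\|Lw_r-H\chi_{D/r}\|_{H^{-1}(B_R)}\le C_Rr^\alpha .
\end{equation}

\subsection{Polynomial solutions in a sector}

Identify planar points and vectors with complex numbers, and write $\p=\p_z$, $\pb=\p_{\bar z}$. Since $L^2=\mu^2\Delta(\Delta+(\tau^2-1)\nabla\nabla\cdot)$, we have
\begin{equation}\label{cx}
Lv=2(\lambda+3\mu)\,\pb(\p v+k_1\ol{\p v}),\qquad L^2v=8\mu^2(\tau^2+1)\,\p\pb^2(\p v+k_2\ol{\p v}).
\end{equation}
The first formula shows that the homogeneous polynomial solutions of $LH=0$ of degree $m\ge2$ are
\begin{equation}\label{Hform}
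H=az^m-k_1m\bar a z\bar z^{m-1}+b\bar z^m,\qquad a,b\in\C .
\end{equation}

We give polynomials the norm $\|\sum c_{jl}z^j\bar z^l\|=\sum(j+1)|c_{jl}|$. A homogeneous polynomial of degree $N+1$ can be written as $v=\bar z^{N+1}p(z/\bar z)$, where $p(\zeta)=\sum d_j\zeta^j$. Put
\[
Jv=\big(p(e^{i\theta}),p(e^{-i\theta}),p'(e^{i\theta}),p'(e^{-i\theta})\big)\in\C^4 .
\]
Then $|Jv|\le2\|v\|$, and $Jv=0$ if and only if $v$ has zero Cauchy data on the lines $\arg z=\pm\theta/2$. For $-1<k<1$, let $\cK_N(k)$ be the real vector space of such $v$ with $\p\pb^2(\p v+k\ol{\p v})=0$.

\begin{lemma}\label{det}
Let $N\ge3$. The map $J:\cK_N(k)\to\C^4$ is bijective if and only if $1-U_N(\theta)^2\ne|kV_N(\theta)|$. For fixed $\theta$ and $k$ this holds for all large $N$, and the inverses are bounded uniformly in $N$. If $J$ is not bijective, its kernel contains a nonzero polynomial whose coefficients are all real or all imaginary.
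\end{lemma}

\begin{proof}
The coefficient of $z^j\bar z^{N-j}$ in $\p v$ is $c_j=(j+1)d_{j+1}$. The equation says that $c_j+k\bar c_{N-j}=0$ for $1\le j\le N-2$. Since $|k|<1$, this is equivalent to
\begin{equation}\label{ker}
d_j=0\quad(3\le j\le N-1),\qquad 2d_2=-kN\bar d_N .
\end{equation}
Thus $d_0$, $d_1$, $A=Nd_N$ and $B=(N+1)d_{N+1}$ are free, and $\|v\|$ is comparable to the sum of their moduli, uniformly in $N$. Let $\zeta_\pm=e^{\pm i\theta}$ and $s_j=\sin j\theta/\sin\theta$. Then
\begin{align*}
\frac{p'(\zeta_+)-p'(\zeta_-)}{\zeta_+-\zeta_-}&=s_{N-1}A-k\bar A+s_NB,\\
\frac{p'(\zeta_+)+p'(\zeta_-)}2-\frac{p(\zeta_+)-p(\zeta_-)}{\zeta_+-\zeta_-}&=\Big(\cos(N-1)\theta-\frac{s_N}N\Big)A+\Big(\cos N\theta-\frac{s_{N+1}}{N+1}\Big)B .
\end{align*}
Once $A$ and $B$ are known, the averages of $p'(\zeta_\pm)$ and of $p(\zeta_\pm)$ determine $d_1$ and $d_0$. The displayed equations split into real $2\times2$ systems for the real and the imaginary parts of $(A,B)$. Use $s_{N\pm1}=s_N\cos\theta\pm\cos N\theta$, $\cos(N-1)\theta=\cos N\theta\cos\theta+s_N\sin^2\theta$ and $\cos^2N\theta=1-s_N^2\sin^2\theta$. The two determinants become
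\[
-\frac N{N+1}\big(1-U_N^2\mp kV_N\big).
\]
As $N\to\infty$, all coefficients stay bounded and $U_N\to0$. So the moduli of the determinants have lower limit at least $1-|k|$. All assertions follow.
\end{proof}

As in the acoustic case \cite{EH}, the problem now reduces to a fourth order equation for polynomials.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{blow}, after a rotation, a subsequence of $w_{r_j}$ converges to a $C^1$ solution of $Lv=H\chi_{W_\theta}$ that vanishes outside $W_\theta$. Let $\ell$ be a nonzero linear form vanishing on one face, and let $\mathcal P_m$ be the space of homogeneous vector polynomials of degree $m$. As observed in \cite{KSS26}, the map $L:\ell^2\mathcal P_m\to\mathcal P_m$ is injective by unique continuation, hence bijective. If $P\in\ell^2\mathcal P_m$ solves $LP=H$, unique continuation gives $v=P$ in $W_\theta$. Thus $P\ne0$, $L^2P=0$, and $P$ has zero Cauchy data on the two hyperplanes containing the faces.

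These properties persist for a nonzero derivative $Q$ of $P$ in $x_3,\dots,x_d$ of maximal order. The polynomial $Q$ depends only on $x_1,x_2$. It is divisible by the squares of two independent linear forms, so its degree $N+1$ lies between $4$ and $m+2$. The components $Q_j$ with $j\ge3$ are biharmonic. They lie in $\cK_N(0)$, and vanish by Lemma \ref{det} because $|U_N|<1$. Hence $Q_1+iQ_2$ is a nonzero element of $\cK_N(k_2)\cap\ker J$, and $\theta\in\cE_{N-1}$. For $d=2$ we have $Q=P$ and $N=m+1$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R(x)$ be the function maximized in the definition of $\Lambda$. It tends to $1$ at $0$ and at $\pi$, and $R(3\pi/4)>1.1$. Put $R_N=|V_N|/(1-U_N^2)$. We claim that $R_N(\theta)<\Lambda$ for all $N\ge3$. By symmetry we may assume $0<\theta\le\pi/2$. We drop the index from $U_N$ and $V_N$.

For $N=3$ we have $R_3=3\cos\theta/(1+2\cos^2\theta)\le3/\sqrt8<1.1$. If $N\ge4$ and $\theta\ge\pi/N$, then $N^2\sin^2\theta\ge8$, so $|\cos N\theta|\le1-4U^2$. Hence $|V|\le1+|U|-4U^2<1.1(1-U^2)$.

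On $(0,\pi/N)$ the function $U$, which is the mean of $\cos j\theta$ over $j=1-N,3-N,\dots,N-1$, decreases from $1$ to $0$. We have
\[
V=-U'\sin\theta>0,\quad V'=U'\cos\theta+(N^2-1)U\sin\theta,\quad (U\cos\theta-V)^2+N^2U^2\sin^2\theta=1 .
\]
Taking $U\in(0,1)$ as the variable gives
\[
\frac{dV}{dU}=-\cos\theta-\frac{1-U^2-V^2}{UV}.
\]
In the same way, the curve $U=x^{-1}\sin x$, $\tilde V=U-\cos x$, $0<x<\pi$, solves this equation with $1$ in place of $\cos\theta$. The last fraction decreases in $V$, so $V-\tilde V$ has positive derivative wherever it is nonnegative. It tends to $0$ as $U\to1$, and is therefore negative. Since $\tilde V/(1-U^2)=R(x)$, the claim follows.

Consequently $\cE=\emptyset$ if $|k_2|\Lambda\le1$, that is, if $\tau_*^{-1}\le\tau\le\tau_*$. Otherwise, let $R(x_*)=\Lambda$. Then $R_N(x_*/N)\to\Lambda$, while $R_N(\pi/N)=1$. So for every large $N$ the equation $|k_2|R_N(\theta)=1$ has a root in $(x_*/N,\pi/N)$.
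\end{proof}

\section{Construction of nonscattering corners and edges}

Fix $\theta\in\cE$, so that $k_1\neq0$. By Lemma \ref{det} there is a largest $m$ with $\theta\in\cE_m$. Choose $0\ne v_0\in\cK_{m+1}(k_2)\cap\ker J$ with all coefficients real or all imaginary. Then $H=Lv_0$ solves $LH=0$, and $H\ne0$ by unique continuation. For each of the reflections $T$ in the two coordinate axes we have $v_0(Tx)=\pm Tv_0(x)$. A vector field obeying these two relations, with the same signs, will be called \emph{symmetric}.

\subsection{The infinite wedge}

\begin{lemma}\label{wedge}
There are symmetric fields $u$ and $v$ on $\R^2$, real-analytic in $(x,\delta)\in\R^2\times\R$, with leading Taylor polynomials $H$ and $v_0$ at $x=0$, such that
\[
(L+\kappa^2)u=0,\qquad(L+\kappa^2(1+\delta))v=u,
\]
and $v$ has zero Cauchy data on the lines $\arg z=\pm\theta/2$.
\end{lemma}

\begin{proof}
We take $u=\sum\kappa^{2j}H_j$ and $v=\sum\kappa^{2j}v_j$, where $H_0=H$, the terms are homogeneous of degrees $m+2j$ and $m+2j+2$, and
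\begin{equation}\label{rec}
LH_{j+1}=-H_j,\qquad Lv_{j+1}=H_{j+1}-(1+\delta)v_j,\qquad Jv_{j+1}=0 .
\end{equation}
By \eqref{cx}, a real-linear right inverse of $L$ is given by
\[
G(cz^a\bar z^b)=\frac1{2(\lambda+3\mu)(1-k_1^2)}\Big(\frac{c\,z^{a+1}\bar z^{b+1}}{(a+1)(b+1)}-\frac{k_1\bar c\,z^{b+2}\bar z^a}{(b+1)(b+2)}\Big).
\]
Since $(a+1)(b+1)\ge a+b+1$, we have $\|Gf\|\le C\|f\|/(n+1)$ for $f$ homogeneous of degree $n$. In the other direction, $\|L(cz^a\bar z^b)\|\le Ca(b+1)\|cz^a\bar z^b\|$. By \eqref{ker}, an element $y\in\cK_N(k_2)$ contains only monomials with $a\le2$ or $b\le1$, so $\|Ly\|\le CN\|y\|$.

Given $H_j$ and $v_j$, put $\hat H=-GH_j$ and $\hat v=G(\hat H-(1+\delta)v_j)$. By Lemma \ref{det} and the maximality of $m$, there is $y\in\cK_{m+2j+3}(k_2)$ with $Jy=J\hat v$ and $\|y\|\le C\|\hat v\|$, where $C$ is independent of $j$. Then $v_{j+1}=\hat v-y$ and $H_{j+1}=\hat H-Ly$ solve \eqref{rec}. The solution is unique by Lemma \ref{det}, hence symmetric. For $X_j=\|H_j\|+(j+1)\|v_j\|$, the estimates above give
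\[
X_{j+1}\le CX_j/(j+1).
\]
The terms are polynomials in $\delta$. The same bound holds if the norm of $\sum f_i\delta^i$ is taken to be $\sum\|f_i\|\delta_0^i$, for any fixed $\delta_0>0$. So both series converge to entire functions of $(x,\delta)$.
\end{proof}

\begin{lemma}\label{strain}
On the unit circle, $\sym\nabla H$ can vanish only on the coordinate axes. At any such zero, $\nabla\cdot H$ has a simple zero along the circle and is odd across the axis.
\end{lemma}

\begin{proof}
In \eqref{Hform}, the numbers $a$ and $b$ are both real or both imaginary. The strain vanishes exactly where the two functions
\[
\pb H=m\bar z^{m-2}\big(b\bar z-k_1(m-1)\bar az\big),\qquad\nabla\cdot H=2m(1-k_1)\Re(az^{m-1})
\]
do. A zero of the first on the circle requires $a\ne0$ and $z/\bar z\in\R$. The second then has only simple zeros on the circle, and it is even or odd across each axis.
\end{proof}

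\subsection{The bounded obstacle}

We need to solve a divergence equation with symmetric matrices. A \emph{rigid motion} is an affine vector field with skew-symmetric gradient. Let $C^\infty_{\bar\omega}$ denote the smooth functions on $\R^d$ supported in $\bar\omega$.

\begin{lemma}\label{bog}
Let $\omega$ be a bounded Lipschitz domain. If a vector field $f\in C^\infty_{\bar\omega}$ is orthogonal to all rigid motions, then $f=\nabla\cdot\sigma$ for a symmetric matrix field $\sigma\in C^\infty_{\bar\omega}$ that depends linearly and continuously on $f$.
\end{lemma}

\begin{proof}
Bogovski\u\i's operator is a linear right inverse of the divergence on functions of mean zero, bounded from $W_0^{n,p}(\omega)$ to $W_0^{n+1,p}(\omega)^d$ for all $n\ge0$ and $1<p<\infty$ \cite{BS}. We use it twice, following Belinfante's symmetrization and summing over repeated indices. Solve $\p_jA_{ij}=f_i$. Orthogonality to rotations gives $\int(A_{ij}-A_{ji})=0$, so we can solve $\p_lB_{ijl}=A_{ij}-A_{ji}$ with $B_{ijl}=-B_{jil}$. Take $\sigma_{ij}=A_{ij}-\frac12\p_l(B_{ijl}-B_{ilj}-B_{jli})$.
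\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $x=(r\cos\phi,r\sin\phi,x'')$, and regard $u$, $v$ as fields on $\R^d$ independent of $x''$. Let $\cS^j$ consist of $r^j$ times the smooth functions of $(r,\phi,x'',\delta)$, where $r\ge0$ and $0\le\delta\le1$. Let $\Theta$ be the set of the eight angles $\pm\theta/2$, $\pi\pm\theta/2$, $0$, $\pm\pi/2$, $\pi$. We call a function \emph{flat} if it vanishes to infinite order at $\phi\in\Theta$.

Let $Q_t=\{r<t,\ |x''|<t\}$, with $t$ small, and $D=W_\theta\cap Q_{3t}$. Take a nonnegative cutoff $\chi(r,|x''|)$ supported in $Q_{2t}$ and equal to $1$ near $\ol Q_t$. Put $\rho=1+\delta\chi$; in the end we keep this value only in $D$.

\emph{Step 1: cutting off.} The field $f_0=(L+\kappa^2\rho)(\chi v)-\chi u\in\cS^m$ is symmetric and supported in $Q_{2t}\setminus\ol Q_t$. The operator $r^2(L+\kappa^2\rho)$ is a polynomial in $\p_\phi$, $r\p_r$, $r\nabla_{x''}$ with smooth coefficients, and the coefficient of $\p_\phi^2$ is invertible. Hence $(L+\kappa^2\rho)v'=-f_0$ has a unique formal power series solution in $\phi$ with zero Cauchy data at each angle of $\Theta$. Borel's lemma and averaging over the reflections realize these series by a symmetric $v'\in\cS^{m+2}$ supported in $Q_{2t}\setminus\ol Q_t$. With $\tilde v=\chi v+v'$, the error
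\[
f=(L+\kappa^2\rho)\tilde v-\chi u\in\cS^m
\]
is flat and supported in the same set. The field $\tilde v$ has zero Cauchy data on $\p D$.

\emph{Step 2: writing the error as a divergence.} For scalar $a,b$ and $\R^{d-2}$-valued $c$, the matrix $\sigma^0=a\,e_r\otimes e_r+2\sym(e_r\otimes(be_\phi+c))$ has divergence
\[
\big(r^{-1}\p_r(ra)+r^{-1}\p_\phi b+\nabla_{x''}\cdot c\big)e_r+r^{-2}\p_r(r^2b)e_\phi+r^{-1}\p_r(rc).
\]
Integrating from $r=0$, first for $b$ and $c$ and then for $a$, we solve $\nabla\cdot\sigma^0=f$ with a flat $\sigma^0\in\cS^{m+1}$. It vanishes in $Q_t$ and for $|x''|\ge2t$. Let $\zeta(r)$ be a cutoff equal to $1$ for $r\le t/2$ and to $0$ for $r\ge t$. Then $f_1=f-\nabla\cdot(\zeta\sigma^0)$ is flat and vanishes for $r\le t/2$.

The half-hyperplanes $\phi\in\Theta$ cut $D\cap\{r>t/2\}$ into Lipschitz domains $\omega$, and $\chi_\omega f_1\in C^\infty_{\bar\omega}$. Fix a nonzero $\zeta_\omega\ge0$ in $C_c^\infty(\omega)$. For rigid motions $\psi,\psi'$ we have
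\[
\int(L+\kappa^2\rho)(\zeta_\omega\psi)\cdot\psi'=\kappa^2\int\rho\,\zeta_\omega\,\psi\cdot\psi',
\]
and this form is positive definite. So by adding a suitable $\zeta_\omega\psi$ to $\tilde v$, and updating $f$ and $f_1$, we make $\chi_\omega f_1$ orthogonal to all rigid motions. The correction is smooth in $\delta$ and vanishes near $\phi\in\Theta$.

Apply Lemma \ref{bog} in each $\omega$ and add $\chi_D\zeta\sigma^0$. We obtain a flat symmetric matrix field $\sigma\in\cS^{m+1}$, supported in $\ol D$ and zero in $Q_{t/2}$, with $\nabla\cdot\sigma=f$ in $D$. In particular $|\sigma|\le Cr^{m+1}|\sin2\phi|$, uniformly in $\delta$.

\emph{Step 3: the tensor.} Let $u^{\rm to}=u-\kappa^2\delta\tilde v$ in $D$, and let $E=\sym\nabla u^{\rm to}$. Then
\[
(L+\kappa^2\rho)u^{\rm to}=-\kappa^2\delta f\quad\text{in }D.
\]
If first $t$ and then $\delta>0$ are small, $r^{1-m}E$ and its $\phi$-derivative are uniformly close in $D$ to those of $r^{1-m}\sym\nabla H$. By symmetry, $\nabla\cdot u^{\rm to}$ vanishes on each half-hyperplane on which $\sym\nabla H$ vanishes. Lemma \ref{strain} therefore gives $|E|\ge cr^{m-1}|\sin2\phi|$ in $D$, with $c>0$ independent of $\delta$. Define
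\[
M=\kappa^2\delta\Big(\frac{\sigma\otimes E+E\otimes\sigma}{|E|^2}-\frac{(\sigma:E)\,E\otimes E}{|E|^4}\Big)\ \text{ in }D,\qquad M=0\ \text{ elsewhere}.
\]
This tensor has the symmetries of elasticity, vanishes in $Q_{t/2}$, and satisfies $|M|\le C\delta$ and $M:\nabla u^{\rm to}=\kappa^2\delta\sigma$. Since $\sigma$ is flat, $M$ is $r^2$ times a smooth function of $(r,\phi,x'')$. So it is $C^{1,1}$, and $C^\infty$ when $d=2$.

With $\cC=\cC_0+M$, the field $u^{\rm to}$ solves the equation of the medium in $D$. Because $\tilde v$, $\nabla\tilde v$ and $\sigma$ vanish on $\p D$, its extension by $u$ solves the equation in $\R^d$.
\end{proof}

\section{Proof of the main result for Lipschitz obstacles}

Now $d=2$, the medium is nonscattering, and $D=\{x_2>\eta(x_1)\}$ near $x_0=0$, with $\eta$ Lipschitz. Convergence of rescaled domains means locally uniform convergence of the rescaled functions $\eta$. The main idea is to work with the first order equation in \eqref{cx}, for which a monotonicity formula is available.

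\subsection{A first order equation on the cylinder}

Let $P=\sum P_jz^{n-j}\bar z^j$, and let $w$ vanish outside $D$. Suppose that, for $r=e^s$ and some $\epsilon(s)\le1$, the function $w_r=r^{-n-2}w(r\,\cdot)$ satisfies
\begin{equation}\label{app}
\|w_r\|_{H^1(B_{100})}\le C,\qquad\|Lw_r-P\chi_{D/r}\|_{H^{-1}(B_{100})}\le C\epsilon(s).
\end{equation}
Use the coordinates $z=e^{s+i\phi}$. Let $\Sigma$ be the set corresponding to $D$, and let $Z_a(s)$ be the part of the cylinder over $(s-a,s+a)$. Put
\[
\cD=\p_s+i\p_\phi=2\bar z\pb,\qquad\gamma(\phi)=\sum_j\frac{P_j}{j+1}e^{-2i(j+1)\phi}.
\]

\begin{lemma}\label{cyl}
There is a function $\Psi$ such that, for every $s$ at which \eqref{app} holds, $\|\Psi\|_{W^{1,4}(Z_2(s))}\le C$ and
\[
|\cD\Psi-i\gamma'\chi_\Sigma|\le C\epsilon(s)\ \text{ in }Z_2(s),\qquad|\Psi|\le C\epsilon(s)^{1/3}\ \text{ in }Z_1(s)\setminus\Sigma .
\]
\end{lemma}

\begin{proof}
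The function $\Phi=2(\lambda+3\mu)z^{-n-1}(\p w+k_1\ol{\p w})$ vanishes outside $\Sigma$ and is bounded in $L^2(Z_4)$. By \eqref{cx} and \eqref{app}, $\cD\Phi=i\gamma'\chi_\Sigma+f$, where $\|f\|_{H^{-1}(Z_4)}\le C\epsilon$. Let $\Gamma$ be the fundamental solution $(2\pi(s+i\phi))^{-1}$ of $\cD$ multiplied by a cutoff supported in the unit disc. Then $\cD\Gamma=\delta_0-\Gamma_1$ with $\Gamma_1$ smooth.

Set $\Psi=\Phi-\Gamma*f$. On $Z_3$ we have $\|\Psi-\Phi\|_{L^2}\le C\epsilon$, and $\cD\Psi-i\gamma'\chi_\Sigma=\Gamma_1*f=O(\epsilon)$. Interior estimates bound $\Psi$ in $W^{1,4}(Z_2)\subset C^{1/2}$. If $|\Psi|=t$ at a point of $Z_1\setminus\Sigma$, then by the exterior cone condition $|\Psi|\ge t/2$ on a subset of $Z_2\setminus\Sigma$ of area at least $ct^4$. Hence $t^3\le C\epsilon$.
\end{proof}

The next lemma plays the role of Weiss' formula \cite{We}. The underlying functional, $\Re\int(i\gamma'\chi_\Sigma-\frac i2\Psi_\phi)\ol\Psi\,d\phi$, is a symplectic action as in Floer theory.

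\begin{lemma}\label{mono}
Every subsequential limit of $D/r$ as $r\to0$ is a sector $\{\phi_-<\phi<\phi_+\}$. It satisfies $\gamma(\phi_-)=\gamma(\phi_+)$, where $\gamma$ is associated with $P=H$.
\end{lemma}

\begin{proof}
By \eqref{blow}, Lemma \ref{cyl} applies with $P=H$ and $\epsilon=e^{\alpha s}$ for $s\le s_0$. Write $\cD\Psi=i\gamma'\chi_\Sigma+\tilde f$. Let $\zeta(s)$ be a cutoff that equals $1$ on $[-T,s_0-1]$ and vanishes outside $[-T-1,s_0]$, with $|\zeta'|\le2$. Multiply the equation by $\zeta\ol{\Psi_s}$, integrate, and take real parts. Since
\[
\frac d{ds}\Re\int i\Psi_\phi\ol\Psi\,d\phi=2\Re\int i\Psi_\phi\ol{\Psi_s}\,d\phi,
\]
integration by parts gives, with $\nu$ the outer normal of $\Sigma$,
\[
\iint\zeta|\Psi_s|^2=-\Re\iint\zeta'\Big(i\gamma'\chi_\Sigma-\frac i2\Psi_\phi\Big)\ol\Psi+\Re\int_{\p\Sigma}\zeta\,i\gamma'\,\ol\Psi\,\nu_s+\Re\iint\zeta\tilde f\,\ol{\Psi_s}.
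\]
The length of $\p\Sigma$ in each $Z_1(s)$ is uniformly bounded. By Lemma \ref{cyl}, the right-hand side is bounded independently of $T$. Thus $\Psi_s\in L^2(\{s<s_0-1\})$.

Along any sequence $s_j\to-\infty$, a subsequence of the translates of $(\Psi,\Sigma)$ therefore converges to a pair $(\Psi_0,\Sigma_0)$ with $\Psi_0$ independent of $s$. Moreover $\Psi_0'=\gamma'\chi_{\Sigma_0}$, and $\Psi_0=0$ outside $\Sigma_0$. Since $\gamma'$ has finitely many zeros, $\chi_{\Sigma_0}$ is independent of $s$. The limit domain is thus a conical Lipschitz epigraph, that is, a sector. Integrating $\Psi_0'$ gives the last assertion.
\end{proof}

\subsection{Uniqueness of the tangent cone}

A conservation law prevents a nearly flat boundary from turning slowly.

\begin{lemma}\label{drift}
Near $0\in\p D_j$ let $D_j=\{x_2>\eta_j(x_1)\}$, with $\eta_j$ uniformly Lipschitz. Suppose that $(D_j,w_j,P_j,\epsilon_j)$ satisfy \eqref{app} for $s$ in an interval $I_j$, with fixed $n$ and $C$. Assume that
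\begin{enumerate}
\item[(i)] $P_j\to P\ne0$ and $\sup_{I_j}\epsilon_j+\int_{I_j}\epsilon_j^{1/3}ds\to0$;
\item[(ii)] for any $s_j\in I_j$, all subsequential limits of $e^{-s_j}D_j$ are half-planes.
\end{enumerate}
Then the oscillation of $\phi_j(s)=\arctan(e^{-s}\eta_j(e^s))$ over $I_j$ tends to zero.
\end{lemma}

\begin{proof}
Put $g_j=\gamma_j-\Psi_j$, so that $\cD g_j=O(\epsilon_j)$ in $\Sigma_j$. By (ii), the limits of $\Sigma_j$ near $s_j\in I_j$ are strips $\phi_0<\phi<\phi_0+\pi$. The corresponding limits of $g_j$ are holomorphic and equal $\gamma(\phi_0)$ on one side of the strip, so they are constant. Hence, uniformly for $s\in I_j$,
\begin{equation}\label{const}
g_j(s,\phi)=\gamma_j(\phi_j(s))+o(1)\quad\text{on }\ol\Sigma_j .
\end{equation}

If the lemma fails, then along a subsequence the ranges $\phi_j(I_j)$ contain a fixed interval. Choose $\phi_*$ in its interior with $\gamma'(\phi_*)\ne0$. For small $\delta$ and large $j$, the entire functions $\gamma_j$ are uniformly bi-Lipschitz on the complex disc $|\phi-\phi_*|<3\delta$. Choose $[s_j,t_j]\subset I_j$ on which $|\phi_j-\phi_*|\le\delta$, and at whose endpoints $\phi_j$ takes the two values $\phi_*\pm\delta$. On the part of $\ol\Sigma_j$ over this interval, \eqref{const} allows us to define $\psi_j=\gamma_j^{-1}\circ g_j$. Then $\psi_j=\phi_j(s)+o(1)$ and $\cD\psi_j=O(\epsilon_j)$.

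Take a smooth function $\vartheta$ with $\vartheta(\phi)=\vartheta(\phi+\pi)=\phi$ for $|\phi-\phi_*|\le2\delta$. Since $\gamma_j$ has period $\pi$, Lemma \ref{cyl} gives $\psi_j=\vartheta(\phi)+O(\epsilon_j^{1/3})$ on $\p\Sigma_j$. Apply the divergence theorem in $\Sigma_j\cap\{s_j<s<t_j\}$ to the vector field
\[
\big(\Re\psi_j-\vartheta(\phi),\,-\Im\psi_j\big),
\]
whose divergence is $\Re\cD\psi_j$. By (i), the area integral and the flux through $\p\Sigma_j$ tend to zero. The flux through the slice at $s$ is
\[
\int_{\phi_j(s)}^{\phi_j(s)+\pi}(\phi_j(s)-\vartheta(\phi))\,d\phi+o(1)=\pi\phi_j(s)-\int_{\phi_*}^{\phi_*+\pi}\vartheta\,d\phi+o(1).
\]
Comparing $s=s_j$ with $s=t_j$ gives $2\pi\delta=o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
By Lemma \ref{mono} and Theorem \ref{T1}, each limit of $D/r$ is a sector with opening in the finite set $\cE_m\cup\{\pi\}$. The set of limits is connected, so the opening $\theta$ is the same for all of them. If $\theta=\pi$, apply Lemma \ref{drift} with $D_j=D$ and $I_j=(-\infty,-j]$. It shows that $\eta(r)/r$ converges.

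If $\theta\in\cE_m$ and the limit is not unique, then $\gamma(\phi)=\gamma(\phi+\theta)$ on an interval, and hence for all $\phi$. By \eqref{Hform},
\[
\gamma(\phi)=ae^{-2i\phi}-k_1\bar ae^{-2im\phi}+\tfrac b{m+1}e^{-2i(m+1)\phi},\qquad m\ge2 .
\]
Since $e^{2i\theta}\ne1$, we get $a=0$, and then $\sin(m+1)\theta=0$. So $U_{m+1}=0$ and $|V_{m+1}|=1$, which contradicts $\theta\in\cE_m$.
\end{proof}

\subsection{Continuity of the tangent}

Blowups with moving centers need not be homogeneous. We classify them by constructing a Schwarz function, in the spirit of \cite{Sa}. Here the coupling $\lambda+\mu\neq0$ is used.

\begin{lemma}\label{liou}
Let $\lambda+\mu\ne0$, and let $\Omega$ be a rotation of a Lipschitz epigraph. Let $f=a+by\not\equiv0$, where $y=\Im z$ and $a,b\in\C$. If $Lv=f\chi_\Omega$ has a solution of polynomial growth that vanishes outside $\Omega$, then $\Omega$ is a half-plane.
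\end{lemma}

\begin{proof}
The solution is $C^{1,3/4}_{\rm loc}$, and $\nabla v$ has polynomial growth. After multiplying $f$ by a constant, $F=\p v+k_1\ol{\p v}$ solves $\pb F=f\chi_\Omega$. Let $q$ be a polynomial with $\pb(q(y))=f$. Then $G=q(y)-F$ is holomorphic in $\Omega$ and equals $q(y)$ on $\p\Omega$.

Let $\Xi$ map the upper half-plane conformally onto $\Omega$, fixing $\infty$. As $\p\Omega$ is a quasicircle, $\Xi$ extends to a quasiconformal map of the plane, and so grows at most polynomially. Suppose that we have found a holomorphic $Y$ on $\Omega$, of polynomial growth and continuous on $\ol\Omega$, with $Y=y$ on $\p\Omega$. Then $Y\circ\Xi$ and $\Xi-iY\circ\Xi$ are real on $\R$, hence polynomials by reflection. So $\Xi$ is a polynomial. Its degree is one, since $\Omega$ omits an open cone, and the lemma follows. If $b=0$, we can take $Y=q^{-1}\circ G$.

Let $b\neq0$, so that $q$ has degree two; call its leading coefficient $q_2$. Since $(1-k_1^2)\p v=F-k_1\ol F$, the function $X=(1-k_1^2)\p\bar v$ satisfies
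\[
\pb X=\p(\ol F-k_1F)=\bar f+k_1f+k_1G'\quad\text{in }\Omega .
\]
Therefore $X$ is the sum of $-2ik_1yG'$, a holomorphic function, and a polynomial in $y$ of degree at most two. Write this polynomial as $c_0+c_1y+c_2q(y)$ and use $q(y)=F+G$. We obtain
\[
R:=X-c_2F=yA-B,\qquad A=c_1-2ik_1G',
\]
with $B$ holomorphic. With $\varrho=\dist(\cdot,\p\Omega)$, we have locally $|R|+|F|\le C\varrho^{3/4}$, and $|A|\le C\varrho^{-1/4}$ by Cauchy's estimates.

If $A\equiv0$, then $G$ is affine because $k_1\ne0$, so $q(y)=c_3z+c_4$ on $\p\Omega$. If $c_3=0$, the boundary is a line. If $c_3\ne0$, then $z/|z|$ has the same limit at both ends of $\p\Omega$, which is impossible for a Lipschitz graph.

If $A\not\equiv0$, put $Y=B/A$. The holomorphic function
\[
A^2(q(Y)-G)=A^2F-q'(y)AR+q_2R^2
\]
is locally $O(\varrho^{1/4})$, so it vanishes identically. Thus $q(Y)=G$, and $Y$ is holomorphic with polynomial growth. Its cluster set at a boundary point is connected and finite, so $Y$ is continuous on $\ol\Omega$. If $Y\neq y$ at some boundary point, then $A=R/(y-Y)$ tends to zero on a boundary arc, which forces $A\equiv0$. Hence $Y=y$ on $\p\Omega$.
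\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $x_j=(\xi_j,\eta(\xi_j))\to0$, with all $\xi_j$ of one sign, and let $R_j=|x_j|$. By (a), the corresponding one-sided derivative $\eta'_0$ of $\eta$ at $0$ exists, and $x_j/R_j$ tends to a unit vector $e$. We show that $\eta'(\xi_j)$ exists for large $j$ and tends to $\eta'_0$. Applied also at the boundary points near $0$, this proves the theorem. We pass to subsequences freely.

\emph{Step 1: uniform estimates.} Put
\[
a_j=-h(x_j)u(x_j),\qquad B_j=-h(x_j)\nabla u(x_j),\qquad n_j(r)=|a_j|+r|B_j| .
\]
Then $R_j^{-m}a_j\to H(e)$ and $R_j^{1-m}B_j\to\nabla H(e)$. These limits are not both zero, for otherwise $H$ would have zero Cauchy data on $\R e$. Hence $n_j(r)\ge crR_j^{m-1}$ for $r\le R_j$. In particular $u$ vanishes to order at most one at $x_j$, so $\eta'(\xi_j)$ exists by (a).

We have $|\nabla^2u|\le CR_j^{m-2}$ in $B_{R_j}(x_j)$. So for $r\le R_j$, in $B_r(x_j)$,
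\[
r^2|\nabla^2u|\le C(r/R_j)\,n_j(r),\qquad|u|+r|\nabla u|\le Cn_j(r).
\]
Apply Lemma \ref{growth} at $x_j$ with $K=4$. Starting from $\|w\|_{R_j}\le CR_j^{m+2}$ and using $n_j(r/2)\ge n_j(r)/2$, we get $\|w\|_r\le Cr^2n_j(r)$ for $r\le R_j$. Let $D_j=D-x_j$ and $w_{j,r}=w(x_j+r\,\cdot)/(r^2n_j(r))$. By \eqref{eq} and \eqref{HU}, for each $T\ge1$ and $r\le R_j/(2T)$,
\begin{equation}\label{move}
\|w_{j,r}\|_{H^1(B_T)}\le C_T,\qquad\Big\|Lw_{j,r}-\frac{a_j+rB_jx}{n_j(r)}\chi_{D_j/r}\Big\|_{H^{-1}(B_T)}\le C_T\Big(\frac r{R_j}\Big)^\alpha,
\end{equation}
where $C_T$ grows polynomially in $T$.

\emph{Step 2: flatness.} If $r_j/R_j\to0$, the limits of $w_{j,r_j}$ are global solutions of polynomial growth with a right-hand side $a+Bx\not\equiv0$. If $H(e)\ne0$, then $B=0$. If $H(e)=0$, then $B$ is a multiple of $\nabla H(e)$, and $Be=0$ by homogeneity. In both cases Lemma \ref{liou} applies after a rotation. So all limits of $D_j/r_j$ are half-planes.

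\emph{Step 3: the direction.} Define $\phi_j(s)$ for $D_j$ as in Lemma \ref{drift}. By (a), $\phi_j(\log(tR_j))\to\arctan\eta_0'$ for each fixed small $t>0$. The same then holds for some sequence $t_j\to0$. It remains to show that the oscillation of $\phi_j$ on $I_j=(-\infty,\log(t_jR_j)]$ tends to zero.

By Step 2, the oscillation on subintervals of any fixed length tends to zero uniformly. The same is then true for subintervals of length $2\ell_j$, for some $\ell_j\to\infty$. Let $d_j=|a_j|/|B_j|\in[0,\infty]$, and remove from $I_j$ the $\ell_j$-neighborhood of $\log d_j$. At most two intervals remain. On the left one, \eqref{move} gives \eqref{app} for $w(x_j+\cdot)/|a_j|$ with
\[
n=0,\qquad P_j=a_j/|a_j|,\qquad\epsilon_j=e^s/d_j+(e^s/R_j)^\alpha .
\]
On the right one, it gives \eqref{app} for $w(x_j+\cdot)/|B_j|$ with
\[
n=1,\qquad P_j=B_jx/|B_j|,\qquad\epsilon_j=d_je^{-s}+(e^s/R_j)^\alpha .
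\]
Lemma \ref{drift} applies on both intervals, and the proof is complete.
\end{proof}

\end{document}
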